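\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GW}{\mathsf{GW}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Castelnuovo bound via Hilbert functions]{Castelnuovo bound for quintic 3-folds via Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (Primary); 14H50, 13D40 (Secondary)}
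\keywords{Castelnuovo bound, Gopakumar--Vafa invariants, Hilbert functions, stable pairs.}

\begin{abstract}
We give a short proof of the theorem of Liu and Ruan that the Gopakumar--Vafa invariants $n_g^d$ of a quintic 3-fold vanish for $g>\frac{d^2+5d+10}{10}$. Its geometric core is a bound for the genus of one-dimensional subschemes. We obtain this bound from the Lefschetz theorem and linear algebra, with no stability conditions or Bogomolov--Gieseker inequalities. The argument applies to smooth hypersurfaces of every degree in $\PP^4$. It also identifies the extremal curves, and so recovers the invariants on the bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The higher genus Gromov--Witten (GW) invariants $N_{g,d}$ of a smooth quintic 3-fold $X\subset\PP^4$ are a basic test of mirror symmetry. The B-model determines their generating series in each genus only up to finitely many constants. To fix these constants, one passes to the \emph{Gopakumar--Vafa (GV) invariants} $n^d_g$, defined by
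\begin{equation}\label{eq_GV}
\GW(\lambda,t):=\sum_{d\geq 1}\sum_{g\geq 0}N_{g,d}\lambda^{2g-2}t^d
=\sum_{d\geq 1}\sum_{g\geq 0}\sum_{r\geq 1}\frac{n^d_g}{r}\Big(2\sin\frac{r\lambda}{2}\Big)^{2g-2}t^{rd}.
\end{equation}
Physicists predicted that $n^d_g$ vanishes once $g$ exceeds an explicit quadratic function of $d$ \cite{KKV,HKQ}. This prediction is known as the \emph{Castelnuovo bound}.

Liu and Ruan proved it in \cite{LR}. They reduce the problem to a bound for the genus of arbitrary one-dimensional subschemes of $X$. They then establish that bound by analyzing walls for tilt-stability, using the generalized Bogomolov--Gieseker inequalities on $\PP^3$ \cite{Macri} and on the quintic \cite{Li}. A second proof, also based on wall-crossing and such an inequality, is due to Alexandrov, Feyzbakhsh, Klemm, Pioline and Schimannek \cite{AFKPS}.

Later work treats more general 3-folds. Liu \cite{Liu} projects the curve to $\PP^3$ and crosses walls there, which gives a bound for large $d$. Di Gennaro, Rapagnetta and Sabatino \cite{DRS1,DRS2} sharpen this result, and their work is the closest to ours in technique. They use Hilbert functions to study curves on a surface of small degree, but they reach such a surface by wall-crossing and need $d$ to be very large. Li, Liu, Perry and Zhao \cite{LLPZ} prove a new Bogomolov--Gieseker-type inequality and deduce the bound, up to an additive constant, for all Calabi--Yau 3-folds of Picard number one.

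The purpose of this article is to show that on the quintic, Hilbert functions alone give the exact genus bound in every degree.

\subsection{The main theorems}

We reprove the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{LR}}]\label{thm_vanish}
The GV-invariant $n^d_g$ of a smooth quintic 3-fold is zero whenever $d\geq 1$ and
\[g>\frac{d^2+5d+10}{10}.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LR}}]\label{thm_nonvanish}
For an integer $m\geq 2$, put $\nu_m:=\binom{m+3}{3}-\binom{m-2}{3}$. The GV-invariant of a smooth quintic 3-fold in degree $d=5m$ and genus $g=\frac{d^2+5d+10}{10}$ is
\[n^d_g=(-1)^{\nu_m+3}\cdot 5\nu_m.\]
\end{theorem}

Both follow from the case $n=5$ of a statement in projective geometry.

\begin{theorem}[Theorems \ref{thm_bound} and \ref{thm_extremal}]\label{thm_intro}
On a smooth hypersurface $X\subset\PP^4$ of degree $n\geq 1$, every one-dimensional closed subscheme $C$ of degree $d$ satisfies
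\[g(C)\leq \frac{d^2}{2n}+\frac{n-4}{2}d+1.\]
Equality holds exactly when $n$ divides $d$ and $C$ is cut out on $X$ by a linear form and a form of degree $d/n$.
\end{theorem}

\begin{remark}
The inequality is proved for $n\leq 5$ in \cite{LR}, together with the case of equality when $d>n$. For arbitrary $n$ and large $d$, it is proved in \cite{Liu}. The paper \cite{LR} also gives a stronger inequality for curves spanning $\PP^4$, and a bound for other 3-folds. We neither use nor reprove those two results.
\end{remark}

\subsection{Method}

Following Castelnuovo (see \cite[Chapter 3]{Harris}), we cut $C$ by a hyperplane. Let $\Gamma$ be the resulting finite scheme, and let $(c_k)$ be the first difference of its Hilbert function. Then
\[\sum_k c_k=d,\qquad g(C)\leq 1-d+\sum_k kc_k.\]
So the genus can be large only if $(c_k)$ has a long tail of small values. For integral curves, such tails are classically controlled by the uniform position principle. That principle is not available for the reducible and non-reduced curves that we must allow.

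We use the Picard group of $X$ in its place. On the quintic, suppose that $c_k=c_{k+1}\in\{1,2,3,4\}$ for some $k\geq 4$. Then the base locus of the forms of degree $k+1$ vanishing on $\Gamma$ contains a curve of degree at most $4$. Since $k+1\geq 5$, this curve lies on the quintic. But the generic hyperplane section of $X$ contains no such curve. Hence the tail decreases strictly, and a comparison of two sums of squares gives the bound. There is no induction on $C$, and no degree is treated separately.

The tools are classical. Lemma \ref{lem_restrict} is a special case of theorems of Eakin--Sathaye \cite{ES} and Green \cite{Green} (see \cite{Cav}), and its numerical consequence is due to Macaulay \cite{Macaulay}. Lemma \ref{lem_persist} is a special case of Gotzmann's persistence theorem \cite{Gotz}. The principle that a repeated small value of $c_k$ produces a curve is due to Davis \cite{Davis} in the plane and to Bigatti, Geramita and Migliore \cite{BGM} in general. The integers $a_i$ in Lemma \ref{lem_numerical} are modeled on the numerical character of Gruson and Peskine \cite{GP}. We prove everything we need from these sources. Our contribution is the observation that, on the generic hyperplane section of $X$, they suffice for Theorem \ref{thm_intro}.

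The passage from curves to GV-invariants is that of Liu and Ruan, condensed into a comparison of pole orders. As in \cite{LR}, it rests on the GW/PT correspondence \cite{PP} and on the finiteness theorem of \cite{DIW}. These identify the generating series involved, and neither gives an explicit bound on the genus.

\subsection{Plan of the paper}

Section \ref{sec_hilbert} contains two lemmas of linear algebra, which we apply to the generic hyperplane section in Section \ref{sec_section}. The genus bound follows in Section \ref{sec_bound}, and Theorem \ref{thm_vanish} in Section \ref{sec_vanish}. Sections \ref{sec_extremal} and \ref{sec_nonvanish} concern the case of equality and are not needed for Theorem \ref{thm_vanish}.

\subsection*{Notation and conventions}

The hypersurface $X$ is defined over $\CC$, and $\Pic(X)=\ZZ\cdot\oh_X(1)$ by the Lefschetz theorem. For a closed subscheme $Z$ of a projective space over a field, $R_Z$ denotes the quotient of the polynomial ring by the saturated ideal of $Z$. We write
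\[h_Z(k):=\dim (R_Z)_k,\qquad H_Z(z):=\sum_{k\geq 0}h_Z(k)z^k.\]
Dimensions and degrees are taken over the ground field. A one-dimensional scheme $C$ may have isolated and embedded points, and its genus is $g(C):=1-\chi(\oh_C)$.

\section{Hilbert functions}\label{sec_hilbert}

In this section, $P$ is a standard graded polynomial ring over an infinite field $K$, and $J\subset P$ is a homogeneous ideal. We put $A:=P/J$ and $c_k:=\dim A_k$.

\begin{lemma}\label{lem_restrict}
If $k\geq 1$ and $c_k\leq k$, then $A_k=\ell A_{k-1}$ for some $\ell\in P_1$. In particular, $A_{k+1}=\ell A_k$ and $c_{k+1}\leq c_k$.
\end{lemma}

\begin{proof}
We may assume that $A_k\neq 0$. For $0\leq j\leq k$, let $r_j$ be the largest dimension of a subspace $\ell_1\cdots\ell_jA_{k-j}\subset A_k$ with $\ell_1,\dots,\ell_j\in P_1$. Since products of linear forms span $A_k$, we have
\[k\geq c_k=r_0\geq r_1\geq\dots\geq r_k\geq 1.\]
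Hence $r_j=r_{j+1}$ for some $j<k$.

Choose $\ell\in P_1$ such that $\ell_1\cdots\ell_j\,\ell A_{k-j-1}$ has dimension $r_{j+1}$ for one tuple $(\ell_1,\dots,\ell_j)$. The same then holds on a dense open set of tuples. For these tuples, comparing dimensions gives $\ell_1\cdots\ell_jA_{k-j}=\ell_1\cdots\ell_j\,\ell A_{k-j-1}$, and so
\[\ell_1\cdots\ell_jA_{k-j}\subset \ell A_{k-1}.\]
This inclusion is a closed condition, so it holds for all tuples. The products $\ell_1\cdots\ell_j$ span $P_j$, and therefore $A_k=P_jA_{k-j}\subset\ell A_{k-1}$.
\end{proof}

The next lemma describes what happens when $c_{k+1}=c_k$. Its proof uses commuting multiplication operators, a device familiar from moment problems and normal form algorithms \cite{CF,Mou}.

\begin{lemma}\label{lem_persist}
If $0<c_{k+1}=c_k\leq k$, then the subscheme of $\Proj P$ defined by $J_{k+1}$ is non-empty and finite, of degree at most $c_k$.
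\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Take $\ell$ as in Lemma \ref{lem_restrict}. Since $P_{k+1}=\ell P_k+J_{k+1}$, multiplication by $\ell$ on $P/(J_{k+1})$ is surjective onto every degree $\geq k+1$. In those degrees the Hilbert function of $P/(J_{k+1})$ is thus at most $c_{k+1}$. So the subscheme is finite of degree at most $c_k$, and it remains to find a point on it.

The surjection $\ell\colon A_k\to A_{k+1}$ is bijective. For $v\in P_1$, define an endomorphism $T_v$ of $A_k$ by $\ell\, T_v(b)=vb$. For $a\in A_{k-1}$ and $v,w\in P_1$, we have $T_v(\ell a)=va$, and hence
\[\ell\, T_wT_v(\ell a)=wva=\ell\, T_vT_w(\ell a).\]
As $A_k=\ell A_{k-1}$, the operators $T_v$ commute. Their transposes therefore have a common eigenvector $0\neq\psi\in A_k^*$. The eigenvalue of $T_v$ is linear in $v$ and equals $1$ for $v=\ell$. We can thus write it as $v(p)$, for a point $p$ with $\ell(p)=1$.

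Define $0\neq\varphi\in A_{k+1}^*$ by $\varphi(\ell b)=\psi(b)$. Then
\[\varphi(vb)=\psi(T_vb)=v(p)\,\varphi(\ell b)\qquad\text{for all } v\in P_1,\ b\in A_k.\]
Replacing the factors of a monomial by $\ell$ one at a time, we obtain $\varphi(F)=F(p)\,\varphi(\ell^{k+1})$ for all $F\in P_{k+1}$. It follows that $\varphi(\ell^{k+1})\neq 0$, and that every $F\in J_{k+1}$ vanishes at $p$.
\end{proof}

\section{Hyperplane sections}\label{sec_section}

In this section and the next, $X\subset\PP^4$ is a smooth hypersurface of degree $n$, and $C\subset X$ is a one-dimensional closed subscheme of degree $d$.

Let $K=\CC(u_1,\dots,u_4)$ be the function field of the dual projective space $(\PP^4)^\vee$. The \emph{generic hyperplane} $\Pi\cong\PP^3_K$ is the zero scheme in $\PP^4_K$ of
\[u:=x_0+u_1x_1+\dots+u_4x_4.\]
We consider the $K$-schemes $S:=X_K\cap\Pi$ and $\Gamma:=C_K\cap\Pi$. Working over $K$ lets us avoid the Noether--Lefschetz theorem.

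\begin{lemma}\label{lem_picard}
The degree of every integral curve $Y\subset S$ is a multiple of $n$.
\end{lemma}

\begin{proof}
The incidence variety $\cS\subset X\times(\PP^4)^\vee$ is a $\PP^3$-bundle over $X$. So it is smooth, and its Picard group is generated by the two hyperplane classes. The surface $S$ is the generic fibre of $\cS\to(\PP^4)^\vee$, and the second class is trivial on it. The closure of $Y$ in $\cS$ is a divisor that restricts to $Y$. Hence $\oh_S(Y)\cong\oh_S(m)$ for some integer $m$, and $\deg Y=mn$.
\end{proof}

From now on we put
\[c_k:=h_\Gamma(k)-h_\Gamma(k-1)\qquad(k\geq 0).\]
The following estimate is Castelnuovo's; compare \cite[Section 2]{DRS1}.

\begin{lemma}\label{lem_cast}
The scheme $\Gamma$ is finite, $\sum_kc_k=d$, and
\[g(C)\leq 1-d+\sum_kkc_k.\]
If equality holds, then $H_C(z)=(1-z)^{-2}\sum_kc_kz^k$.
\end{lemma}

\begin{proof}
The associated primes of $R_C\otimes_\CC K$ are extended from those of $R_C$. None of the latter contains all the $x_i$, so none of the former contains $u$. Thus $u$ is a non-zero-divisor, and $(R_C\otimes_\CC K)/(u)$ has Hilbert function $h_C(k)-h_C(k-1)$. This ring surjects onto $R_\Gamma$, bijectively in large degrees. Therefore
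\begin{equation}\label{eq_diff}
h_C(k)-h_C(k-1)\geq h_\Gamma(k)
\end{equation}
for all $k$, and $h_\Gamma(k)=d$ for $k\gg 0$. This proves the first two claims. For $j\gg0$, summing \eqref{eq_diff} gives
\[jd+1-g(C)=h_C(j)\geq\sum_{k=0}^jh_\Gamma(k)=\sum_k(j+1-k)c_k=(j+1)d-\sum_kkc_k,\]
which is the desired inequality. If it is an equality, then so is \eqref{eq_diff} for every $k$, and the formula for $H_C$ follows.
\end{proof}

We come to the key step.

\begin{proposition}\label{prop_key}
The integers $c_k$ are non-negative and satisfy:
\begin{enumerate}
\item[\textup{(a)}] if $c_k\leq k$, then $c_{k+1}\leq c_k$;
\item[\textup{(b)}] if $k\geq n-1$ and $0<c_k<n$, then $c_{k+1}<c_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda\subset\Pi$ be any plane disjoint from $\Gamma$. Its equation $x$ is a non-zero-divisor on $R_\Gamma$, so $A:=R_\Gamma/(x)$ has $\dim A_k=c_k$. We have $A=P/J$, where $P=R_\Lambda$ and $J$ is the image of the ideal of $\Gamma$. Since $c_0=1$, part (a) follows from Lemma \ref{lem_restrict}.

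Suppose that (b) fails for some $k$. Then $c_k\leq n-1\leq k$, so $c_{k+1}=c_k$ by (a). Let $Y\subset\Pi$ be the subscheme defined by all forms of degree $k+1$ vanishing on $\Gamma$. Since $\Gamma\subset S$ and $k+1\geq n$, we have $Y\subset S$.

Choose $\Lambda$ so that it also avoids the isolated points of $Y$. The scheme $Y\cap\Lambda$ is defined by $J_{k+1}$. By Lemma \ref{lem_persist}, it is non-empty and finite of degree at most $c_k$. Because it is non-empty, $Y$ has an irreducible component $Y'$ of positive dimension, to which we give the reduced structure. Because it is finite, $Y'$ is a curve not contained in $\Lambda$. Thus
\[0<\deg Y'=\deg(Y'\cap\Lambda)\leq c_k<n,\]
contrary to Lemma \ref{lem_picard}.
\end{proof}

\section{Bound of the genus}\label{sec_bound}

\subsection{The inequality}

What remains is a statement about sequences of integers.

\begin{lemma}\label{lem_numerical}
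Let $(c_k)_{k\geq0}$ be non-negative integers with finite sum $d>0$, satisfying \textup{(a)} and \textup{(b)} of Proposition \ref{prop_key}. Then
\[\sum_kkc_k\leq f(d):=\frac{d^2}{2n}+\frac{n-2}{2}d.\]
If equality holds, then $d=nm$ for an integer $m$, and
\[\sum_kc_kz^k=\frac{(1-z^n)(1-z^m)}{(1-z)^2}.\]
\end{lemma}

\begin{proof}
The indices $i$ and $j$ will range over $0,\dots,n-1$. Put
\[a_i:=\min\{k\geq i\mid c_k\leq i\},\qquad m:=\min_i a_i.\]
By (a), the sequence is non-increasing from $k=a_i$ on. Hence
\begin{equation}\label{eq_row}
\text{for } k\geq i,\qquad c_k>i\iff k<a_i.
\end{equation}
If we draw a column of $c_k$ boxes over each $k$, this says that the boxes of row $i$ with $k\geq i$ fill the interval $[i,a_i)$. Applying \eqref{eq_row} to an index with $a_i=m$, we also get
\begin{equation}\label{eq_tail}
c_k\leq\min\{k,n-1\}\qquad\text{for }k\geq m.
\end{equation}

\smallskip
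\textbf{Step 1.} \emph{The set $\{a_0,\dots,a_{n-1}\}$ has no gaps.}

Let $m<k<\max_ia_i$. If $k<n$, then $a_k=k$ by \eqref{eq_tail}. Suppose that $k\geq n$. Then $c_k>0$ by \eqref{eq_row}, while $c_k\leq c_{k-1}<n$ by \eqref{eq_tail} and (a). So (b) gives $c_k<c_{k-1}$. By \eqref{eq_row}, this means that $a_j=k$ for $j=c_k$.

\smallskip
\textbf{Step 2.} \emph{The boxes in the intervals $[i,a_i)$.}

Put $e_k:=\#\{i\mid i\leq k<a_i\}$ and $d_0:=\sum_ke_k=\sum_i(a_i-i)$. When the $a_i$ are listed in increasing order, successive terms differ by $0$ or $1$, by Step 1. Consequently
\begin{equation}\label{eq_squares}
n\sum_ia_i^2-\Big(\sum_ia_i\Big)^2=\sum_{i<j}(a_i-a_j)^2\leq\sum_{i<j}(i-j)^2=n\sum_ii^2-\Big(\sum_ii\Big)^2.
\end{equation}
This rearranges to $n\sum_i(a_i^2-i^2)\leq d_0\big(d_0+n(n-1)\big)$, and so
\[\sum_kke_k=\sum_i\left(\binom{a_i}{2}-\binom{i}{2}\right)=\frac12\sum_i(a_i^2-i^2)-\frac{d_0}{2}\leq f(d_0).\]

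\smallskip
\textbf{Step 3.} \emph{The remaining boxes.}

By \eqref{eq_row}, we have $e_k=\min\{c_k,k+1,n\}$. So $e_k\leq c_k$ for all $k$, with equality for $k\geq m$ by \eqref{eq_tail}. The function $f$ is convex, and $f'(d_0)=\frac1n\sum_ia_i-\frac12\geq m-\frac12$. Therefore
\[\sum_kkc_k\leq f(d_0)+(m-1)(d-d_0)\leq f(d)-\frac{d-d_0}{2}\leq f(d).\]

Suppose that equality holds. Then $d=d_0$, so $c_k=e_k$ for all $k$. Moreover, \eqref{eq_squares} is an equality, so the $a_i$ are $m,m+1,\dots,m+n-1$ in some order. Thus $d=nm$, and
\[\sum_kc_kz^k=\sum_i\frac{z^i-z^{a_i}}{1-z}=\frac{(1-z^n)(1-z^m)}{(1-z)^2}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm_bound}
On a smooth hypersurface $X\subset\PP^4$ of degree $n$, every one-dimensional closed subscheme $C$ of degree $d$ satisfies
\[g(C)\leq\frac{d^2}{2n}+\frac{n-4}{2}d+1.\]
\end{theorem}

\begin{proof}
Lemma \ref{lem_cast}, Proposition \ref{prop_key} and Lemma \ref{lem_numerical} give $g(C)\leq 1-d+f(d)$.
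\end{proof}

\subsection{Extremal curves}\label{sec_extremal}

The same lemmas determine the whole Hilbert function of a curve on the bound.

\begin{theorem}\label{thm_extremal}
Equality holds in Theorem \ref{thm_bound} if and only if $d=nm$ for an integer $m$ and $C$ is cut out on $X$ by a linear form and a form of degree $m$.
\end{theorem}

\begin{proof}
Such a complete intersection attains the bound, by adjunction. Conversely, suppose that $C$ attains it. By Lemmas \ref{lem_cast} and \ref{lem_numerical}, we have $d=nm$ and
\[H_C(z)=\frac{(1-z^n)(1-z^m)}{(1-z)^4}=(1-z)(1-z^m)H_X(z).\]
In particular $h_C(1)<h_X(1)$, so $C$ lies on a hyperplane section $D$ of $X$. The surface $D$ is integral because its class generates $\Pic(X)$. Next, $H_C(z)=(1-z^m)H_D(z)$ gives $h_C(m)=h_D(m)-1$. So some form of degree $m$ vanishes on $C$ but not on $D$. Its zero scheme in $D$ contains $C$ and has the same Hilbert polynomial, hence equals $C$.
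\end{proof}

\section{Vanishing of Gopakumar--Vafa invariants}\label{sec_vanish}

For the rest of the paper, $X$ is a smooth quintic 3-fold and
\[b(d):=\frac{d^2+5d}{10}.\]
Theorem \ref{thm_bound} says that $\chi(\oh_C)\geq-b(d)$ for every one-dimensional $C\subset X$ of degree $d$. The function $b$ is strictly superadditive:
\begin{equation}\label{eq_super}
b(d)+b(d')<b(d+d')\qquad\text{for } d,d'\geq1.
\end{equation}

\subsection{Stable pairs}

A \emph{stable pair} consists of a pure one-dimensional sheaf $F$ on $X$ and a section $s\colon\oh_X\to F$ whose cokernel has finite support. Pairs with $\chi(F)=k$ and degree $d$ form a projective scheme $P_k(X,d)$ with a virtual class of dimension zero \cite{PT09}. The degree of this class is the \emph{Pandharipande--Thomas (PT) invariant} $P_{k,d}$. We set
\[Z_d(y):=\sum_kP_{k,d}(-y)^k,\]
and write $\ord$ for the order of vanishing at $y=0$, with $\ord 0=+\infty$.

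The image of $s$ is $\oh_C$ for a subscheme $C$ of degree $d$, so
\begin{equation}\label{eq_chi}
\chi(F)\geq\chi(\oh_C)\geq-b(d).
\end{equation}
Hence $P_k(X,d)$ is empty for $k<-b(d)$, and
\begin{equation}\label{eq_ord}
\ord Z_d\geq-b(d).
\end{equation}

To transfer this estimate to GV-invariants, we quote two theorems.

\begin{theorem}[Pandharipande--Pixton \cite{PP}]\label{thm_PP}
Each $Z_d$ is the Laurent expansion at $y=0$ of a rational function, and
\[1+\sum_{d\geq1}Z_d(e^{\sqrt{-1}\lambda})\,t^d=\exp\GW(\lambda,t)\]
when the left-hand side is expanded at $\lambda=0$.
\end{theorem}

\begin{theorem}[Doan--Ionel--Walpuski \cite{DIW}]\label{thm_DIW}
For each $d\geq 1$, only finitely many of the numbers $n^d_g$ defined by \eqref{eq_GV} are non-zero.
\end{theorem}

\subsection{Vanishing}

By Theorem \ref{thm_DIW}, the sum
\begin{equation}\label{eq_G}
G_d(y):=\sum_{g\geq0}n^d_g\,(2-y-y^{-1})^{g-1}=\sum_{g\geq0}n^d_g\,(-y)^{1-g}(1-y)^{2g-2}
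\end{equation}
is a rational function. For $y=e^{\sqrt{-1}\lambda}$, we have $2-y^r-y^{-r}=(2\sin\frac{r\lambda}{2})^2$. A rational function of $y$ is determined by its expansion at $\lambda=0$, so \eqref{eq_GV} and Theorem \ref{thm_PP} yield the identity
\begin{equation}\label{eq_log}
\log\Big(1+\sum_{d\geq1}Z_d(y)t^d\Big)=\sum_{d\geq 1}\sum_{r\geq1}\frac1rG_d(y^r)\,t^{rd}
\end{equation}
in $\QQ(y)[[t]]$.

\begin{proposition}\label{prop_poles}
For every $d\geq1$, we have $\ord(G_d-Z_d)>-b(d)$ and $\ord G_d\geq-b(d)$.
\end{proposition}

\begin{proof}
We use induction on $d$. The coefficient of $t^d$ in \eqref{eq_log} gives
\[G_d-Z_d=\sum_{r\geq2}\frac{(-1)^{r-1}}{r}\sum_{\substack{d_1+\dots+d_r=d\\ d_i\geq1}}Z_{d_1}\cdots Z_{d_r}-\sum_{r\geq2,\ r\mid d}\frac1rG_{d/r}(y^r).\]
Both sums are empty for $d=1$. By \eqref{eq_ord}, a term of the first sum has order at least $-\sum_ib(d_i)$. By induction, a term of the second has order at least $-r\,b(d/r)$. Both numbers exceed $-b(d)$ by \eqref{eq_super}. This proves the first inequality, and the second then follows from \eqref{eq_ord}.
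\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_vanish}]
Suppose that the invariants of degree $d$ are not all zero, and let $g$ be the largest genus with $n^d_g\neq0$. Then $\ord G_d=1-g$ by \eqref{eq_G}. Proposition \ref{prop_poles} gives
\[g\leq b(d)+1=\frac{d^2+5d+10}{10}.\qedhere\]
\end{proof}

\section{Non-vanishing of Gopakumar--Vafa invariants}\label{sec_nonvanish}

We finish by counting the extremal curves, along the lines of \cite[Section 6]{LR}. Let $d=5m$ with $m\geq2$, so that $b(d)$ is an integer.

\subsection{Moduli spaces}

Let $\cM_d$ be the Hilbert scheme of one-dimensional subschemes $C\subset X$ of degree $d$ with $\chi(\oh_C)=-b(d)$. By Theorem \ref{thm_extremal}, its points are the complete intersections of type $(1,m)$ on $X$.

\begin{proposition}\label{prop_moduli}
The scheme $\cM_d$ is smooth and irreducible of dimension $\nu_m+3$, and its topological Euler characteristic is $5\nu_m$. Moreover, $\cM_d\cong P_{-b(d)}(X,d)$.
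\end{proposition}

\begin{proof}
Every hyperplane section $D$ of $X$ is an integral quintic surface, with $h^0(\oh_D(m))=\nu_m$. The linear systems $|\oh_D(m)|$ form a $\PP^{\nu_m-1}$-bundle $M$ over $(\PP^4)^\vee$. Its tautological family of curves defines a surjective morphism $M\to\cM_d$. Since $m\geq2$, each curve $C$ of the family has $h_C(1)=4$ and so determines $D$. The morphism is therefore bijective, and being proper, it is a homeomorphism. This gives the irreducibility, the dimension and the Euler characteristic.

The normal bundle of $C$ in $X$ is $\oh_C(1)\oplus\oh_C(m)$. Since $C$ is a complete intersection in $\PP^4$, we have $h^0(\oh_C(k))=h_C(k)$ for all $k$. So the tangent space of $\cM_d$ at $C$ has dimension
\[h_C(1)+h_C(m)=4+(\nu_m-1)=\dim\cM_d,\]
and $\cM_d$ is smooth.

Finally, for a pair in $P_{-b(d)}(X,d)$, both inequalities in \eqref{eq_chi} are equalities, so $s$ is surjective. By Nakayama's lemma, the same holds in families. Conversely, $\oh_C$ is pure for every $C$ in $\cM_d$. Thus the two moduli functors agree.
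\end{proof}

\subsection{Non-vanishing}

The obstruction theory of stable pairs on $X$ is symmetric. So if $P_k(X,d)$ is smooth of dimension $\delta$, then $P_{k,d}$ is $(-1)^\delta$ times its topological Euler characteristic \cite{Beh,PT10}.

\begin{proof}[Proof of Theorem \ref{thm_nonvanish}]
By Theorem \ref{thm_vanish} and \eqref{eq_G}, the coefficient of $(-y)^{-b(d)}$ in $G_d$ is $n^d_{b(d)+1}$. By Proposition \ref{prop_poles}, it equals the corresponding coefficient of $Z_d$. Proposition \ref{prop_moduli} now gives
\[n^d_{b(d)+1}=P_{-b(d),d}=(-1)^{\nu_m+3}\cdot5\nu_m.\qedhere\]
\end{proof}

\begin{remark}
For $m=1$, take $M$ to be the Grassmannian of planes in $\PP^4$. It has dimension $6=2h_C(1)$ and Euler characteristic $10$, and the same argument gives $n^5_6=10$.
\end{remark}

\end{document}
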